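\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ess}{\mathrm{ess}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Cap}{\operatorname{Cap}}
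\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title[Regularity and the Ces\`aro--Nevai condition]{Stahl--Totik regularity and the Ces\`aro--Nevai condition on arbitrary compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eichinger, Luki\'c, and Young proved Simon's conjecture that the shifts of a regular Jacobi matrix with finite gap essential spectrum approach the isospectral torus in the Ces\`aro sense. We remove all hypotheses on the essential spectrum, with the set of reflectionless matrices in the role of the torus. We also find exactly those sets for which this conclusion, together with uniform integrability of $\log a_n$, is equivalent to regularity. We then show that the conjecture with an actual torus is false in general: there is a Cantor set for which every attracting family has infinite entropy. The construction characterizes the off-diagonal sequences of regular Jacobi matrices, and it gives an ergodic Schr\"odinger operator of positive entropy whose Lyapunov exponent vanishes on the entire spectrum.
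\end{abstract}

\maketitle

\section{Introduction}

The theory of regular measures compares the recurrence coefficients of orthogonal polynomials with the logarithmic capacity of the spectrum. Let
\[
J=\begin{pmatrix} b_1&a_1&&\\ a_1&b_2&a_2&\\ &a_2&b_3&\ddots\\ &&\ddots&\ddots\end{pmatrix},\qquad a_n>0,\quad b_n\in\bbR,
\]
be a Jacobi matrix on $\ell^2(\bbN)$, and let $\E=\sigma_\ess(J)$. All Jacobi matrices in this paper are bounded. One always has
\begin{equation}\label{eq:universal}
\limsup_{n\to\infty}(a_1\cdots a_n)^{1/n}\le\Cap\E,
\end{equation}
and $J$ is called regular if these geometric means converge to $\Cap\E$ \cite{Ull,ST,Si07}. Although this is a single scalar condition, it can govern the average behavior of both sequences of parameters. Simon \cite{Si09} showed that for $\E=[-2,2]$ it forces $\frac1N\sum_{n\le N}(|a_n-1|+|b_n|)\to0$, and he conjectured a version of this for finite unions of intervals. We study what becomes of that conjecture when $\E$ is an arbitrary compact set.

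We first fix some notation. A two-sided Jacobi matrix $H$ acts on $\ell^2(\bbZ)$ by
\[
(Hu)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1},
\]
and for such matrices we allow $a_n\ge0$. The shift $\cS H$ has parameters $(a_{n+1},b_{n+1})_{n\in\bbZ}$. We write $H^+$ for the restriction of $H$ to $\ell^2(\bbN)$, and $\cT^+=\{H^+:H\in\cT\}$ for a family $\cT$. The half-line matrix with parameters $(a_{n+m},b_{n+m})_{n\ge1}$ is denoted by $J^{(m)}$, and
\[
d(J,\tilde J)=\sum_{k=1}^\infty e^{-k}\bigl(|a_k-\tilde a_k|+|b_k-\tilde b_k|\bigr).
\]
Lebesgue measure is denoted by $|\cdot|$. Put $g_n(z)=\langle e_n,(H-z)^{-1}e_n\rangle$. The matrix $H$ is reflectionless on $\E$ if $\Re g_n(x+i0)=0$ for all $n\in\bbZ$ and Lebesgue a.e.\ $x\in\E$. For compact $\E\subset\bbR$, let
\[
\cR_\E=\{H:\sigma(H)\subset\E\text{ and $H$ is reflectionless on }\E\}.
\]

If $\E$ is a finite gap set, then $\cR_\E$ is its isospectral torus. Simon's conjecture states that in this case every regular $J$ obeys
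\begin{equation}\label{eq:CN}
\lim_{N\to\infty}\frac1N\sum_{m=1}^N d(J^{(m)},\cR_\E^+)=0.
\end{equation}
Following \cite{GK,Si09}, we call \eqref{eq:CN} the Ces\`aro--Nevai condition. Simon proved the conjecture for periodic spectra with all gaps open. Kr\"uger \cite{Kr} proved it when $\inf_na_n>0$, and under the same restriction his Corollary~4.2 gives reflectionless limits for general sets. That restriction does not follow from regularity, even on $[-2,2]$. Eichinger, Luki\'c, and Young \cite[Theorem~1.10]{ELY} settled the conjecture for all finite gap sets, using GMP matrices and the Jacobi flow. Their matrices have one pole for each gap, so the finiteness of the number of gaps is built into the method. Our first result needs neither hypothesis.

\begin{theorem}\label{thm:CN}
Let $J$ be a regular Jacobi matrix and $\E=\sigma_\ess(J)$. Then \eqref{eq:CN} holds. If $\Cap\E>0$, then also
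\begin{equation}\label{eq:UI}
\lim_{\delta\downarrow0}\ \limsup_{N\to\infty}\frac1N\sum_{n=1}^N\log^+\frac{\delta}{a_n}=0.
\end{equation}
\end{theorem}

The proof takes Kr\"uger's route through shift invariant measures and Kotani theory. Without a lower bound on $a_n$, the average of $\log a_n$ is only upper semicontinuous as a function of the invariant measure. This suffices, because regularity makes that average maximal.

Suppose for instance that $\E$ is homogeneous, that is, $|\E\cap(x-h,x+h)|\ge ch$ for some $c>0$ and all $x\in\E$, $0<h\le1$. By Sodin--Yuditskii \cite{SY}, $\cR_\E$ is then a torus of almost periodic matrices, of dimension equal to the number of gaps, on which $\cS$ acts by a translation. For these sets Theorem~\ref{thm:CN} is Simon's conjecture word for word.

The Ces\`aro--Nevai condition alone does not imply regularity, since it does not detect very small values of $a_n$ on a sparse set of indices. Condition \eqref{eq:UI} excludes this obstruction. The next theorem says exactly when there is no other.

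\begin{theorem}\label{thm:converse}
Let $\E\subset\bbR$ be compact with $\Cap\E>0$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\Cap(\E\setminus X)=\Cap\E$ for every Borel set $X$ with $|X|=0$;
\item a Jacobi matrix with essential spectrum $\E$ is regular if and only if it obeys \eqref{eq:CN} and \eqref{eq:UI}.
\end{enumerate}
\end{theorem}

In the language of Ullman \cite{Ull,ST}, condition (i) says that Lebesgue measure on $\E$ has minimal carrier capacity $\Cap\E$. It holds whenever the equilibrium measure of $\E$ is absolutely continuous (Remark~\ref{rem:ac}). Thus it holds for finite gap sets, for homogeneous sets, and more generally for Parreau--Widom sets \cite{SY,Chr}.

We turn to the question of whether $\cR_\E$ can be replaced by a smaller or more rigid family.

\begin{definition}
An \emph{attractor} for $\E$ is a norm bounded family $\cT=\cS\cT$ of two-sided Jacobi matrices, closed under coefficientwise convergence, such that $\frac1N\sum_{m\le N}d(J^{(m)},\cT^+)\to0$ for every regular $J$ with $\sigma_\ess(J)=\E$.
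\end{definition}

Recall that a compact set $\E$ is essentially closed if every open interval that meets $\E$ meets it in a set of positive measure.

\begin{corollary}\label{cor:optimal}
Let $\E$ be essentially closed and obey condition (i) of Theorem~\ref{thm:converse}. Then $\E$ has a smallest attractor. It is the closure of the union of the supports of all shift invariant probability measures on $\cR_\E$.
\end{corollary}

The case $|\E|=0$ is different. The reflectionless property is then empty, and \eqref{eq:CN} holds whether or not $J$ is regular. One would like a substitute for the torus, and this has been explored for Cantor sets in \cite{KS,Man}. Almost periodicity is too much to ask in general, as is shown by substitution potentials \cite{Lenz}; reflectionless matrices can fail to be almost periodic even on Parreau--Widom sets \cite{VY}. A much weaker form of the conjecture is that every $\E$ of positive capacity has an attractor of zero topological entropy. This is also false.

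\begin{theorem}\label{thm:entropy}
There is a Cantor set $\E\subset\bbR$ with $|\E|=0$ and $\Cap\E=1$ such that:
\begin{enumerate}[(a)]
\item the shift has infinite topological entropy on every attractor for $\E$;
\item there is a bounded ergodic potential $(b_n)_{n\in\bbZ}$ of positive Kolmogorov--Sinai entropy whose Schr\"odinger operator $(a_n\equiv1)$ has spectrum $\E$ and has zero Lyapunov exponent at every point of $\E$.
\end{enumerate}
\end{theorem}

The earlier examples known to us in which the Lyapunov exponent vanishes on a spectrum of zero measure, such as those of \cite{Lenz,Avila}, have zero entropy. Our set is very thin, and we do not decide whether the middle third Cantor set has an attractor of zero entropy.

The construction behind Theorem~\ref{thm:entropy} also gives the optimal form of \eqref{eq:universal}. For a bounded positive sequence $(a_n)_{n\ge1}$, let
\[
A_t=\sup_{n\ge0}a_{n+1}\cdots a_{n+t},\qquad \bar a=\lim_{t\to\infty}A_t^{1/t}.
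\]
The limit exists because $A_{s+t}\le A_sA_t$.

\begin{theorem}\label{thm:offdiag}
For every bounded positive sequence $(a_n)_{n\ge1}$,
\[
\min_{J}\ \Cap\sigma_\ess(J)=\bar a,
\]
where $J$ ranges over the Jacobi matrices with this off-diagonal. Consequently, $(a_n)$ is the off-diagonal of a regular Jacobi matrix if and only if $(a_1\cdots a_n)^{1/n}\to\bar a$.
\end{theorem}

To prove the last two theorems we prescribe both the off-diagonal and the eigenvalues of $J$. Craig \cite{Craig} and P\"oschel \cite{Pos} solved related inverse problems by KAM iteration, obtaining exponentially localized eigenfunctions. We need a criterion that tolerates subexponential decay, and we get one from Newton interpolation and a fixed point theorem. Fixed point methods are classical for the finite dimensional problem \cite{Had}. The eigenvalues lie in Cantor sets obtained by composing quadratic polynomials, of the kind studied by Goncharov \cite{Gon}.

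In Section~2 we associate invariant measures to a Jacobi matrix. In Section~3 we prove Theorem~\ref{thm:CN}, and in Section~4 we prove Theorem~\ref{thm:converse} and Corollary~\ref{cor:optimal}. Section~5 contains the inverse spectral construction, which is applied in Section~6.

\section{Limit distributions of Jacobi matrices}

We use the following facts from potential theory \cite[Chapters 3 and 5]{Ran}. Let $K\subset\bbR$ be compact.
\begin{enumerate}[(P1)]
\item Let $\tau_t(K)$ be the least supremum norm on $K$ of a monic polynomial of degree $t$. Then $\tau_t(K)\ge(\Cap K)^t$ and $\tau_t(K)^{1/t}\to\Cap K$.
\item If $\Cap K>0$, the equilibrium measure $\rho_K$ is the unique maximizer of $\iint\log|x-t|\,d\rho(x)d\rho(t)$ among probability measures on $K$, and the maximum is $\log\Cap K$. The Green function
\[
G_K(z)=\int\log|z-t|\,d\rho_K(t)-\log\Cap K
\]
is nonnegative on $\bbC$ and vanishes on $K$ outside a polar set. Borel polar subsets of $\bbR$ are null for $\rho_K$ and for Lebesgue measure.
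\item Capacity is continuous along increasing unions of Borel sets, and it does not change when a countable set is added.
\item If $Q$ is monic of degree $n$, then $\Cap Q^{-1}(K)=(\Cap K)^{1/n}$. If $\Cap K>0$, the Green function of $Q^{-1}(K)$ is $\frac1nG_K\circ Q$.
\end{enumerate}

Let $\cJ_R$ be the set of two-sided Jacobi matrices with $\|H\|\le R$. It is compact and metrizable under coefficientwise convergence, which on $\cJ_R$ is the same as strong convergence. Hence $H\mapsto\langle e_n,f(H)e_n\rangle$ is continuous for continuous $f$. By an invariant measure we mean an $\cS$-invariant Borel probability measure $\beta$ on some $\cJ_R$, and we put
\[
L(\beta)=\int\log a_0\,d\beta\in[-\infty,\infty).
\]
The continuous functions $\phi_\delta(H)=\log\max(a_0,\delta)$ obey $\int\phi_\delta\,d\beta\downarrow L(\beta)$ as $\delta\downarrow0$.

\begin{lemma}\label{lem:cheb}
If a half-line or two-sided Jacobi matrix has spectrum in $K$, then $a_{n+1}\cdots a_{n+t}\le\tau_t(K)$ for all $n$ and $t$. If $\beta$ is invariant and $\sigma(H)\subset K$ for $\beta$-a.e.\ $H$, then $L(\beta)\le\log\Cap K$.
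\end{lemma}

\begin{proof}
If $Q$ is monic of degree $t$, then $\langle e_{n+t+1},Q(H)e_{n+1}\rangle=a_{n+1}\cdots a_{n+t}$. This gives the first claim. Integrating its logarithm gives $tL(\beta)\le\log\tau_t(K)$, and we apply (P1).
\end{proof}

Given a half-line matrix $J$, let $\hat J=0\oplus J$ be its extension by $a_n=b_n=0$ for $n\le0$. Then $(\cS^m\hat J)^+=J^{(m)}$. Define
\[
\beta_N=\frac1N\sum_{m=1}^N\delta_{\cS^m\hat J}.
\]
The weak limit points of $\beta_N$ are invariant measures. We call them the limit distributions of $J$. They form a nonempty compact set $\cL(J)$. Note that
\begin{equation}\label{eq:truncate}
\int\phi_\delta\,d\beta_N=\frac1N\sum_{n=1}^N\log a_n+\frac1N\sum_{n=1}^N\log^+\frac{\delta}{a_n}.
\end{equation}
For a nonempty compact family $\cT$, the function $H\mapsto d(H^+,\cT^+)$ is continuous. Therefore
\begin{equation}\label{eq:CNmeasure}
\frac1N\sum_{m=1}^Nd(J^{(m)},\cT^+)\to0\quad\iff\quad\beta\{H:H^+\in\cT^+\}=1\text{ for all }\beta\in\cL(J).
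\end{equation}

\begin{lemma}\label{lem:limit}
Suppose that $\beta_{N_j}\to\beta$, where $N_j\to\infty$.
\begin{enumerate}[(a)]
\item We have $\limsup_j\frac1{N_j}\sum_{n\le N_j}\log a_n\le L(\beta)$.
\item Let $K$ be compact and $f=\dist(\cdot,K)$. If $\frac1N\sum_{m\le N}\langle e_m,f(J)e_m\rangle\to0$, then $\sigma(H)\subset K$ for $\beta$-a.e.\ $H$. This applies to $K=\sigma_\ess(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), drop the last term of \eqref{eq:truncate}, let $j\to\infty$, and then let $\delta\downarrow0$. In (b), the hypothesis gives $\int\langle e_0,f(H)e_0\rangle\,d\beta=0$. By invariance, all diagonal entries of the nonnegative operator $f(H)$ vanish almost surely, so $f(H)=0$. If $K=\sigma_\ess(J)$, then $f(J)$ is compact, so $\langle e_m,f(J)e_m\rangle\to0$.
\end{proof}

\begin{lemma}\label{lem:UI}
Let $c\in\bbR$. If $\liminf_N\frac1N\sum_{n\le N}\log a_n\ge c$ and $L(\beta)\le c$ for all $\beta\in\cL(J)$, then \eqref{eq:UI} holds.
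\end{lemma}

\begin{proof}
By \eqref{eq:truncate}, the upper limit in \eqref{eq:UI} is at most $\max_{\beta\in\cL(J)}\int\phi_\delta\,d\beta-c$. Fix $\epsilon>0$. The open sets $\{\beta:\int\phi_\delta\,d\beta<c+\epsilon\}$ increase as $\delta\downarrow0$ and cover $\cL(J)$. By compactness, one of them contains $\cL(J)$.
\end{proof}

Let $H_I$ be the restriction of $H$ to an interval $I\subset\bbZ$, and put
\begin{align*}
m_+&=\langle e_1,(H_{[1,\infty)}-z)^{-1}e_1\rangle,&\tilde m_+&=\langle e_0,(H_{[0,\infty)}-z)^{-1}e_0\rangle,\\
m_-&=\langle e_{-1},(H_{(-\infty,-1]}-z)^{-1}e_{-1}\rangle,&\tilde m_-&=\langle e_0,(H_{(-\infty,0]}-z)^{-1}e_0\rangle.
\end{align*}
These functions and the $g_n$ are Herglotz functions, so they have finite nonzero boundary values Lebesgue almost everywhere. The next lemma is standard (compare \cite{Rem,PR}). We include its proof because we allow $a_n=0$.

\begin{lemma}\label{lem:R}
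The set $\cR_\E$ is compact and shift invariant. If $|\E|>0$ and $H\in\cR_\E$, then all $a_n$ are positive, and the spectral measure of $H^+$ has positive Lebesgue density a.e.\ on $\E$.
\end{lemma}

\begin{proof}
Invariance is clear. The condition $\sigma(H)\subset\E$ bounds $\|H\|$, and it is closed because it means $f(H)=0$ for $f=\dist(\cdot,\E)$. The function $\arg g_n\in(0,\pi)$ is the Poisson integral of its boundary values. These boundary values therefore depend continuously on $H$ in the weak-$*$ topology of $L^\infty(\bbR)$. The reflectionless property says that they equal $\pi/2$ a.e.\ on $\E$, so it is a closed condition too.

By the Schur complement formula,
\[
g_0=\frac{\tilde m_-}{1-a_0^2m_+\tilde m_-},\qquad g_1=\frac{m_+}{1-a_0^2m_+\tilde m_-}.
\]
At a.e.\ $x\in\E$, the boundary values of $g_0$ and $g_1$ are nonzero and purely imaginary, so that of $\tilde m_-/m_+$ is real. If $m_+(x+i0)$ were real, then $\tilde m_-(x+i0)$ and $g_0(x+i0)$ would be real as well, which is impossible. Hence $\Im m_+(x+i0)>0$ a.e.\ on $\E$. In particular, $m_+$ is not rational, so $a_n>0$ for $n\ge1$. By shift invariance this holds for all $n$.
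\end{proof}

\section{Lyapunov exponents and reflectionless matrices}

In this section, $\beta$ is an invariant measure with $L(\beta)>-\infty$, and $\bbE$ denotes integration with respect to $\beta$. The density of states $\nu$ and the Lyapunov exponent $\gamma$ are defined by
\[
\int f\,d\nu=\bbE\langle e_0,f(H)e_0\rangle,\qquad\gamma(z)=\int\log|z-t|\,d\nu(t)-L(\beta).
\]
By monotone convergence, $\gamma(x+iy)\to\gamma(x)$ as $y\downarrow0$ for every $x\in\bbR$. Invariant measures in this generality were studied by Hur and Remling \cite{HR}. The following inequality is the core of Kotani theory \cite{Kot,Si83,Min}. We prove it to make clear that it needs neither ergodicity nor a lower bound on $a_0$.

\begin{lemma}\label{lem:kotani}
For $z=x+iy$ with $y>0$, we have $\gamma(z)>0$ and
\begin{equation}\label{eq:kotani}
\bbE\,\frac{(\Re g_0(z))^2}{\Im g_0(z)}\le\frac{\gamma(z)}y-\partial_y\gamma(z).
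\end{equation}
\end{lemma}

\begin{proof}
Every diagonal resolvent entry $m$ of a restriction of $H\in\cJ_R$ obeys
\[
y(R+|z|)^{-2}\le\Im m\le|m|\le1/y.
\]
So for fixed $z$, the quantities $\log|m|$ and $\log\Im m$ are uniformly bounded. Cramer's rule gives
\[
\det(H_{[1,n]}-z)^{-1}=\prod_{j=1}^n\langle e_j,(H_{[j,n]}-z)^{-1}e_j\rangle.
\]
By invariance and bounded convergence, $\frac1n\bbE\log|\det(H_{[1,n]}-z)|\to-\bbE\log|m_+|$. On the other hand, $\frac1n\bbE\tr f(H_{[1,n]})\to\int f\,d\nu$ for polynomials $f$, and hence for continuous $f$. Take $f=\log|\cdot-z|$, and repeat the argument from the other end of $[1,n]$. This gives
\begin{equation}\label{eq:thouless}
\gamma(z)=-\bbE\log|m_\pm|-L(\beta).
\end{equation}

Taking imaginary parts in $-1/\tilde m_+=z-b_0+a_0^2m_+$, we find
\[
1+\frac{y}{a_0^2\Im m_+}=\frac{\Im\tilde m_+}{\Im m_+}\cdot\frac1{a_0^2|\tilde m_+|^2}.
\]
Since $m_+$ and $\tilde m_+$ have the same distribution, \eqref{eq:thouless} yields
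\[
2\gamma(z)=\bbE\log\Bigl(1+\frac y{a_0^2\Im m_+}\Bigr)>0.
\]
The same identity holds with $a_{-1}^2\Im m_-$ in the denominator. Put $u_+=a_0^2\Im m_++y/2$ and $u_-=a_{-1}^2\Im m_-+y/2$. The inequality $\log(1+s)\ge s/(1+s/2)$ for $s\ge0$ gives $\bbE(1/u_\pm)\le2\gamma(z)/y$.

Finally, $-1/g_0=z-b_0+a_0^2m_++a_{-1}^2m_-$, so $u_++u_-=\Im g_0/|g_0|^2$. Thus
\[
\bbE\,\frac{|g_0|^2}{\Im g_0}=\bbE\,\frac1{u_++u_-}\le\frac14\,\bbE\Bigl(\frac1{u_+}+\frac1{u_-}\Bigr)\le\frac{\gamma(z)}y.
\]
Subtracting $\bbE\Im g_0=\partial_y\gamma$ gives \eqref{eq:kotani}.
\end{proof}

\begin{proposition}\label{prop:maximal}
Let $\Cap\E>0$. Let $\beta$ be an invariant measure such that $\sigma(H)\subset\E$ almost surely and $L(\beta)=\log\Cap\E$. Then $\nu=\rho_\E$, $\gamma=G_\E$, and $\beta(\cR_\E)=1$.
\end{proposition}

\begin{proof}
The measure $\nu$ is supported in $\E$. Since $\gamma\ge0$ on $\bbR$, we have $\iint\log|x-t|\,d\nu(x)d\nu(t)\ge\log\Cap\E$. As in \cite{Si07}, (P2) now implies $\nu=\rho_\E$. Hence $\gamma=G_\E$, which vanishes a.e.\ on $\E$.

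By Fubini's theorem, a.e.\ $x\in\E$ has the following three properties: $\gamma(x)=0$; the Poisson integral $\partial_y\gamma(x+iy)$ has a finite limit as $y\downarrow0$; and $g_0(x+i0)$ exists and is finite for $\beta$-a.e.\ $H$. Fix such an $x$. By the mean value theorem, the right side of \eqref{eq:kotani} tends to $0$ as $y\downarrow0$. By Fatou's lemma,
\[
\liminf_{y\downarrow0}\frac{(\Re g_0(x+iy))^2}{\Im g_0(x+iy)}=0
\]
almost surely. The denominator stays bounded, so $\Re g_0(x+i0)=0$. Another application of Fubini's theorem, together with invariance, shows that a.e.\ $H$ is reflectionless on $\E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CN}]
Let $\beta\in\cL(J)$. By Lemma~\ref{lem:limit}(b), $\sigma(H)\subset\E$ almost surely. If $\Cap\E=0$, then $|\E|=0$, and this already means that $\beta(\cR_\E)=1$. If $\Cap\E>0$, then regularity and Lemma~\ref{lem:limit}(a) give $L(\beta)\ge\log\Cap\E$, while Lemma~\ref{lem:cheb} gives the opposite inequality. So $\beta(\cR_\E)=1$ by Proposition~\ref{prop:maximal}, and \eqref{eq:UI} holds by Lemma~\ref{lem:UI}. In both cases \eqref{eq:CN} follows from \eqref{eq:CNmeasure}.
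\end{proof}

\section{Regularity from the Ces\`aro--Nevai condition}

We begin with a special case of the carrier criterion of Widom and Ullman \cite{Wid,Ull,ST}. Here $\mu$ is the spectral measure of $J$, and $p_n$ and $P_n=a_1\cdots a_np_n$ are its orthonormal and monic orthogonal polynomials.

\begin{lemma}\label{lem:ullman}
Let $\E$ obey condition (i) of Theorem~\ref{thm:converse}. If $\mu$ has positive Lebesgue density a.e.\ on $\E$, then $\liminf_n(a_1\cdots a_n)^{1/n}\ge\Cap\E$.
\end{lemma}

\begin{proof}
The series $\sum_{n\ge1}n^{-2}p_n^2$ is $\mu$-integrable, so it converges Lebesgue a.e.\ on $\E$. Hence the compact sets $K_j=\{x\in\E:|p_n(x)|\le jn\text{ for all }n\ge1\}$ increase to a set of full measure in $\E$. By (i) and (P3), $\Cap K_j\to\Cap\E$. By (P1), $(\Cap K_j)^n\le\max_{K_j}|P_n|\le jn\,a_1\cdots a_n$. Take $n$th roots, let $n\to\infty$, and then let $j\to\infty$.
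\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
(i)$\implies$(ii): One direction of (ii) is Theorem~\ref{thm:CN}. For the other, assume \eqref{eq:CN} and \eqref{eq:UI}, and let $\beta\in\cL(J)$. Condition (i) implies $|\E|>0$. By \eqref{eq:CNmeasure} and Lemmas~\ref{lem:R} and~\ref{lem:ullman}, $\beta$-a.e.\ $H$ obeys
\[
\liminf_{n\to\infty}\frac1n\sum_{m=1}^n\phi_\delta(\cS^mH)\ge\log\Cap\E.
\]
Since $\phi_\delta$ is bounded, Fatou's lemma and invariance give $\int\phi_\delta\,d\beta\ge\log\Cap\E$. This holds for all $\beta\in\cL(J)$, so $\liminf_N\int\phi_\delta\,d\beta_N\ge\log\Cap\E$. Insert this into \eqref{eq:truncate} and let $\delta\downarrow0$. By \eqref{eq:UI} and \eqref{eq:universal}, $J$ is regular.

(ii)$\implies$(i): Assume that (i) fails. We construct a matrix with essential spectrum $\E$ which obeys \eqref{eq:CN} and \eqref{eq:UI} but is not regular. Fix a bounded sequence of distinct real numbers $y_j$ whose set of limit points is $\E$. If a finite measure is supported in $\E\cup\{y_j:j\ge1\}$ and has an atom at each $y_j$, then its Jacobi matrix has essential spectrum $\E$. We need not normalize the measures, since the total mass does not affect the Jacobi parameters.

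\emph{Case $|\E|>0$.} Choose a null set $X$ and a number $c$ with $\Cap(\E\setminus X)<c<\Cap\E$. Choose compact sets $K_1\subset K_2\subset\dots\subset\E\setminus X$ with $|\E\setminus K_j|\to0$. By (P1) and (P3), there are monic polynomials $Q_i$ of degrees $n_i\ge i$ with $|Q_i|\le c^{n_i}$ on $K_i\cup\{y_1,\dots,y_i\}$. Let $\mu_j=\epsilon_j(\chi_{K_j}dx+\delta_{y_j})$, where $\epsilon_j>0$ is so small that $\mu_j(\bbR)\le2^{-j}$ and
\[
\int|Q_i|^2\,d\mu_j\le2^{-j}c^{2n_i}\qquad\text{for }i<j.
\]
The last inequality then holds for $i\ge j$ as well. Thus $\mu=\sum_j\mu_j$ obeys $\int P_{n_i}^2\,d\mu\le\int|Q_i|^2\,d\mu\le c^{2n_i}$, and its Jacobi matrix $J$ is not regular.

The density of $\mu$ is positive a.e.\ on $\E$. By Dombrowski's theorem \cite{Dom}, a Jacobi matrix with absolutely continuous spectrum has $\inf_na_n>0$, so \eqref{eq:UI} holds. By Remling's theorem \cite[Theorem~1.4]{Rem}, every limit point $H$ of $\cS^m\hat J$ as $m\to\infty$ is reflectionless on the set where the density of $\mu$ is positive. Also $\sigma(H)\subset\E$, because $\langle e_m,f(J)e_m\rangle\to0$ for $f=\dist(\cdot,\E)$. Hence $d(J^{(m)},\cR_\E^+)\to0$, and \eqref{eq:CN} holds.

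\emph{Case $|\E|=0$.} Here \eqref{eq:CN} is automatic by Lemma~\ref{lem:limit}(b) and \eqref{eq:CNmeasure}. Choose $K=\E\cap(-\infty,t]$ with $0<\rho_\E(K)<1$. By (P2), $0<\Cap K<\Cap\E$. The function
\[
k_N(y;\mu)=\max\Bigl\{|Q(y)|^2:\deg Q<N,\ \int|Q|^2\,d\mu\le1\Bigr\}
\]
is the sum of the squares of the first $N$ orthonormal polynomials of $\mu$. It increases with $N$ and decreases with $\mu$. Put
\[
\mu=\rho_K+\sum_{j\ge1}\epsilon_j\delta_{y_j},\qquad\epsilon_j=\frac{2^{-j}}{k_{j^2}(y_j;\rho_K)}.
\]
Then $\epsilon_jk_N(y_j;\mu)$ is always at most $1$, and it is at most $2^{-j}$ if $j^2\ge N$. For $f=\dist(\cdot,K)$, it follows that
\[
\sum_{m=1}^N\langle e_m,f(J)e_m\rangle=\sum_jf(y_j)\epsilon_jk_N(y_j;\mu)=O(\sqrt N).
\]
By Lemmas~\ref{lem:limit}(b) and~\ref{lem:cheb}, $L(\beta)\le\log\Cap K$ for all $\beta\in\cL(J)$. So $J$ is not regular, by Lemma~\ref{lem:limit}(a). On the other hand, Jensen's inequality and $G_K\ge0$ give
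\[
\mu(\bbR)(a_1\cdots a_n)^2\ge\int P_n^2\,d\rho_K\ge\exp\Bigl(2\int\log|P_n|\,d\rho_K\Bigr)\ge(\Cap K)^{2n}.
\]
Lemma~\ref{lem:UI} with $c=\log\Cap K$ now gives \eqref{eq:UI}.
\end{proof}

\begin{remark}\label{rem:ac}
Suppose that $\rho_\E$ is absolutely continuous and $|X|=0$. There are increasing compact sets $K_j\subset\E\setminus X$ with $\rho_\E(K_j)\to1$. The energies of the normalized restrictions of $\rho_\E$ to $K_j$ converge to the energy of $\rho_\E$. Thus $\Cap K_j\to\Cap\E$, and condition (i) holds.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
The limit distributions of a regular matrix are invariant measures on $\cR_\E$. By \eqref{eq:CNmeasure}, the family in the statement is an attractor.

Now let $\cT$ be any attractor. By ergodic decomposition, it suffices to show that $\beta(\cT)=1$ for each ergodic $\beta$ on $\cR_\E$. Take $H_0\in\cR_\E$ whose forward orbit is equidistributed with respect to $\beta$, and let $J=H_0^+$. Then $\cL(J)=\{\beta\}$. Weyl's theorem gives $\sigma_\ess(J)\subset\E$. Equality holds by Lemma~\ref{lem:R}, since $\E$ is essentially closed. By Lemma~\ref{lem:ullman}, $J$ is regular.

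By \eqref{eq:CNmeasure} and invariance, $\beta$-a.e.\ $H$ obeys $(\cS^{-m}H)^+\in\cT^+$ for all $m\ge0$. Such an $H$ agrees on each half-line $(-m,\infty)$ with an element of $\cT$. Since $\cT$ is closed, $H\in\cT$.
\end{proof}

\section{Jacobi matrices with prescribed eigenvalues}

Let $(x_n)_{n\ge0}$ be a bounded sequence of distinct real numbers, and let $(a_n)_{n\ge1}$ be a positive sequence. Define a strictly lower triangular matrix $V$, indexed by $\bbN_0$, by
\begin{equation}\label{eq:V}
V_{mn}=\prod_{j=n}^{m-1}\frac{a_{j+1}}{x_m-x_j},\qquad m>n\ge0.
\end{equation}

\begin{proposition}\label{prop:inverse}
Suppose that all row sums and column sums of $(|V_{mn}|)$ are at most $\epsilon\le1/8$. Then there is a probability measure $\mu=\sum_nw_n\delta_{x_n}$, with all $w_n>0$, whose Jacobi matrix has off-diagonal $(a_n)$. Its diagonal obeys
\begin{equation}\label{eq:bclose}
|b_{n+1}-x_n|\le16\epsilon\sup_m|x_m-x_n|,\qquad n\ge0.
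\end{equation}
\end{proposition}

\begin{proof}
Consider the Newton polynomials
\[
f_0=1,\qquad f_n(x)=\prod_{j=0}^{n-1}\frac{x-x_j}{a_{j+1}}.
\]
They obey $f_n(x_m)/f_m(x_m)=(I+V)_{mn}$ for all $m,n\ge0$. For $u$ in the compact convex set $\mathcal U=[1/2,2]^{\bbN_0}$, define
\[
\mu_u=\sum_{m=0}^\infty\frac{u_m^2}{f_m(x_m)^2}\,\delta_{x_m}.
\]
For $m\ge1$ we have $1/f_m(x_m)=V_{m0}$, which is a summable sequence. So $\mu_u$ is finite, and its moments are continuous in $u$ for the product topology. The norm $h_n(u)$ of its $n$th monic orthogonal polynomial $P_n$ is therefore positive and continuous in $u$.

The map $W:g\mapsto(u_mg(x_m)/f_m(x_m))_{m\ge0}$ is an isometry from $L^2(\mu_u)$ to $\ell^2(\bbN_0)$. It satisfies
\[
Wf_n=u_n(I+B)e_n,\qquad B_{mn}=\frac{u_m}{u_n}V_{mn}.
\]
By the Schur test, $\|B\|\le4\epsilon$. Let $v_n$ be the component of $(I+B)e_n$ orthogonal to $(I+B)e_0,\dots,(I+B)e_{n-1}$. Since $f_n$ has leading coefficient $(a_1\cdots a_n)^{-1}$,
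\begin{equation}\label{eq:hn}
WP_n=a_1\cdots a_n\,u_nv_n,\qquad h_n(u)=a_1\cdots a_n\,u_n\|v_n\|.
\end{equation}
We have $\|v_n\|\le\|(I+B)e_n\|\le1+4\epsilon$. Also $v_n=(I+B)(e_n+w)$ for some $w\perp e_n$, so $\|v_n\|\ge1-4\epsilon$. Hence
\[
\Phi(u)_n=\frac1{\|v_n\|}=\frac{a_1\cdots a_n\,u_n}{h_n(u)}
\]
defines a continuous map of $\mathcal U$ into itself. By the Schauder--Tychonoff theorem, it has a fixed point $u$. At this point $h_n(u)=a_1\cdots a_n$ for all $n\ge0$. For $n=0$ this says that $\mu=\mu_u$ is a probability measure. For $n\ge1$ it identifies the off-diagonal Jacobi parameters of $\mu$.

By \eqref{eq:hn}, $b_{n+1}=\int xp_n^2\,d\mu$ is the average of the points $x_m$ with weights $v_n(m)^2/\|v_n\|^2$. From $\|v_n\|^2=\langle v_n,(I+B)e_n\rangle$ we get
\[
\frac{v_n(n)}{\|v_n\|}\ge\|v_n\|-4\epsilon\ge1-8\epsilon.
\]
So the indices $m\ne n$ have total weight at most $1-(1-8\epsilon)^2\le16\epsilon$. This proves \eqref{eq:bclose}.
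\end{proof}

To apply the proposition, we need sequences which make the denominators in \eqref{eq:V} large and whose closures have small capacity. For $t\ge1$, write the binary expansion as $t=\sum_{k\in D(t)}2^k$, and put $\ell(t)=\max D(t)$.

\begin{lemma}\label{lem:cantor}
Let $r_k>0$ obey $r_{k+1}\le r_k^2/8$ for $k\ge0$. There is a sequence $(x_n)_{n\ge0}$ in $[-2r_0,2r_0]$, with closure $\E_0$, such that:
\begin{enumerate}[(a)]
\item if $t=m-n\ge1$, then $\prod_{j=n}^{m-1}|x_m-x_j|\ge4^{-\ell(t)}\prod_{k\in D(t)}r_k$; in particular, the $x_n$ are distinct;
\item for each $k$, $\E_0=F_k^{-1}(\E_k)$ for a monic polynomial $F_k$ of degree $2^k$ and a compact set $\E_k\subset[-2r_k,2r_k]$; in particular, $\Cap\E_0\le r_k^{2^{-k}}$;
\item $\E_0$ is a Cantor set and $|\E_0|=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_k=[-2r_k,2r_k]$ and $\psi_{k,d}(y)=(-1)^d\sqrt{r_k^2+y}$ for $d\in\{0,1\}$. On $I_{k+1}$ we have $r_k/2\le|\psi_{k,d}|\le2r_k$ and $|\psi_{k,d}'|\le1/r_k$. If $n$ has binary digits $d_0,d_1,\dots$, then the intervals
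\begin{equation}\label{eq:intervals}
\psi_{k,d_0}\circ\psi_{k+1,d_1}\circ\dots\circ\psi_{k+l-1,d_{l-1}}(I_{k+l}),\qquad l\ge1,
\end{equation}
are nested. Their lengths are at most $4r_{k+l}/(r_k\cdots r_{k+l-1})\le4r_k8^{-l}$. Call their common point $x_n^{(k)}$. With the notation $n'=\lfloor n/2\rfloor$,
\begin{equation}\label{eq:radical}
x_n^{(k)}=(-1)^n\sqrt{r_k^2+x_{n'}^{(k+1)}}.
\end{equation}
We put $x_n=x_n^{(0)}$ and let $\E_k$ be the closure of $\{x^{(k)}_n:n\ge0\}$.

(a) Let $\pi_k(t)$ be the infimum of $\prod_{j=n}^{m-1}|x_m^{(k)}-x_j^{(k)}|$ over $m-n=t$, with $\pi_k(0)=1$. We claim that
\begin{equation}\label{eq:pirec}
\pi_k(2t+1)\ge r_k\,\pi_{k+1}(t),\qquad\pi_k(2t)\ge\tfrac14\pi_{k+1}(t).
\end{equation}
Write $\xi_j=x_j^{(k)}$ and $y_i=x_i^{(k+1)}$. By \eqref{eq:radical},
\begin{equation}\label{eq:pairs}
|\xi_m-\xi_{2i}|\,|\xi_m-\xi_{2i+1}|=|y_{m'}-y_i|,\qquad|\xi_m-\xi_j|\ge\frac{|y_{m'}-y_{j'}|}{4r_k}.
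\end{equation}
Moreover, $|\xi_m-\xi_j|\ge r_k$ when $m-j$ is odd, because the two points have opposite signs.

Group the indices $n\le j<m$ into pairs $\{2i,2i+1\}$. The complete pairs contribute $\prod_{\lceil n/2\rceil\le i<m'}|y_{m'}-y_i|$. If $m$ and $n$ are even, no index is left over. If $m-n$ is odd, one index is left over. Its parity is opposite to that of $m$, so it contributes at least $r_k$. If $m$ and $n$ are odd, the indices $m-1$ and $n$ are left over, and together they contribute at least $\frac14|y_{m'}-y_{n'}|$. This proves \eqref{eq:pirec}. Iterating over the binary digits of $t$ gives (a).

(b) By \eqref{eq:radical}, $\E_k$ is the preimage of $\E_{k+1}$ under $z\mapsto z^2-r_k^2$. So we may take $F_0(z)=z$ and $F_{k+1}=F_k^2-r_k^2$. The capacity bound follows from (P4) and $\Cap I_k=r_k$.

(c) For $k=0$ and fixed $l$, the $2^l$ intervals \eqref{eq:intervals} cover $\E_0$, so $|\E_0|=0$. The distinct points $x_n$ and $x_{n+2^l}$ lie in the same one of these intervals, so $\E_0$ has no isolated points.
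\end{proof}

\begin{lemma}\label{lem:sum}
Let $\alpha_k>0$ obey $\alpha_{k+1}\le\alpha_k^2$, let $M\ge64$, and put $r_k=8^kM\alpha_k$. Then Lemma~\ref{lem:cantor} applies. If $A_{2^k}\le\alpha_k$ for all $k$, the matrix \eqref{eq:V} for the resulting sequence $(x_n)$ obeys
\[
|V_{mn}|\le\theta_{m-n},\qquad\text{where}\quad\sum_{t\ge1}\theta_t\le\frac3M.
\]
\end{lemma}

\begin{proof}
We have $r_{k+1}/r_k^2\le8^{1-k}/M\le1/8$. Since $A_t\le\prod_{k\in D(t)}\alpha_k$, Lemma~\ref{lem:cantor}(a) gives the bound with $\theta_t=4^{\ell(t)}\prod_{k\in D(t)}(8^kM)^{-1}$. Grouping the terms by the value of $\ell(t)$,
\[
\sum_{t\ge1}\theta_t=\sum_{\ell\ge0}\frac{2^{-\ell}}M\prod_{k<\ell}\Bigl(1+\frac{8^{-k}}M\Bigr)\le\frac2M\,e^{8/(7M)}\le\frac3M.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:entropy} and \ref{thm:offdiag}}

\begin{proof}[Proof of Theorem~\ref{thm:offdiag}]
Let $J$ have off-diagonal $(a_n)$. By Lemma~\ref{lem:cheb}, $A_t\le\tau_t(\sigma(J))$. By (P1) and (P3), $\bar a\le\Cap\sigma(J)=\Cap\sigma_\ess(J)$.

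To attain this bound, apply Lemma~\ref{lem:sum} with $\alpha_k=A_{2^k}$ and $M=64$. Since $3/64\le1/8$, Proposition~\ref{prop:inverse} gives a Jacobi matrix with off-diagonal $(a_n)$ and spectrum $\E_0$. By Lemma~\ref{lem:cantor}(b),
\[
\Cap\E_0\le\lim_{k\to\infty}\bigl(8^kMA_{2^k}\bigr)^{2^{-k}}=\bar a.
\]
This proves the first claim. If $(a_1\cdots a_n)^{1/n}\to\bar a$, the matrix just constructed is regular. Conversely, if some $J$ with this off-diagonal is regular, then
\[
\Cap\sigma_\ess(J)=\lim_{n\to\infty}(a_1\cdots a_n)^{1/n}\le\bar a\le\Cap\sigma_\ess(J).\qedhere
\]
\end{proof}

For Theorem~\ref{thm:entropy} we need a single set which serves many matrices at once. We add one more square root to the construction and leave the order of its two branches free.

Fix $M=10^{10}$ and $r=2\sqrt M$. Let $(y_i)_{i\ge0}$ be the sequence of Lemma~\ref{lem:cantor} for $r_k=8^kM$, with the associated polynomials $F_k$ and sets $\E_k$. Since $|y_i|\le2M$, the numbers $\xi_i=\sqrt{r^2+y_i}$ lie in $[r/2,2r]$. From now on,
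\[
\E=\overline{\{\pm\xi_i:i\ge0\}}.
\]
This is a union of two diffeomorphic copies of $\E_0$, so it is a Cantor set of zero measure. The polynomial $Q_k(z)=F_k(z^2-r^2)$ is monic of degree $2^{k+1}$, and
\begin{equation}\label{eq:preimage}
\E=Q_k^{-1}(\E_k).
\end{equation}

\begin{lemma}\label{lem:universal}
Let $(a_n)$ be a positive sequence with $A_t\le2$ for all $t$, and let $s_i\in\{-1,1\}$ for $i\ge0$. There is a Jacobi matrix $J$ with off-diagonal $(a_n)$ such that $\sigma(J)=\sigma_\ess(J)=\E$ and
\[
s_ib_{2i+1}\ge1,\qquad s_ib_{2i+2}\le-1\qquad\text{for all }i\ge0.
\]
Moreover, $\Cap\E=1$.
\end{lemma}

\begin{proof}
Put $x_{2i}=s_i\xi_i$ and $x_{2i+1}=-s_i\xi_i$. These points are distinct. Let $n<m$. If $n'=m'$, then $m=n+1$ and $|V_{mn}|\le2/r$.

If $n'<m'$, group the indices into pairs as in \eqref{eq:pairs}. The pair with index $n'$, complete or not, contributes at least $|y_{m'}-y_{n'}|/(4r)$. Each pair with $n'<i<m'$ contributes $|y_{m'}-y_i|$. If $m$ is odd, the index $m-1$ contributes at least $r\ge1$. Lemma~\ref{lem:sum}, applied to $(y_i)$ with $\alpha_k=1$ and constant off-diagonal $1$, now gives
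\[
|V_{mn}|\le8r\prod_{i=n'}^{m'-1}|y_{m'}-y_i|^{-1}\le8r\,\theta_{m'-n'}.
\]
Each value of $m'-n'$ occurs at most twice in a given row or column. So the row and column sums are at most
\[
\frac2r+\frac{48r}M=\frac{97}{\sqrt M}<\frac1{256}.
\]
Proposition~\ref{prop:inverse} gives a Jacobi matrix with spectrum $\E$ and $|b_{n+1}-x_n|\le r/4$. Since $|x_n|\ge r/2$ and $r\ge4$, the inequalities for $b_n$ follow. The spectrum is essential because $\E$ has no isolated points.

By \eqref{eq:preimage} and (P4), $\Cap\E\le r_k^{2^{-k-1}}\to1$. The choice $a_n\equiv1$ and \eqref{eq:universal} give $\Cap\E\ge1$.
\end{proof}

Call a sequence over a finite alphabet normal if all words of the same length occur in it with the same asymptotic frequency. Almost every sequence has this property.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
(a) Let $\cT$ be an attractor and let $q\ge2$. Take a normal sequence $(c_i)_{i\ge0}$ over the alphabet $\{1+j/q:1\le j\le q\}$, and set
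\[
a_{2i+1}=c_i,\qquad a_{2i+2}=1/c_i.
\]
Every product of consecutive terms lies in $[1/2,2]$. So Lemma~\ref{lem:universal} gives a regular matrix $J$ with this off-diagonal and essential spectrum $\E$.

Fix a word $(w_1,\dots,w_l)$ over the alphabet. The set of $m$ for which $(a_{m+1},a_{m+3},\dots,a_{m+2l-1})$ equals this word has positive density. Hence $d(J^{(m)},\cT^+)\to0$ along some sequence in that set. By compactness, $\cT$ contains a matrix with $(a_1,a_3,\dots,a_{2l-1})=(w_1,\dots,w_l)$.

We obtain $q^l$ elements of $\cT$, any two of which differ by at least $1/q$ in one of the coordinates $a_1,\dots,a_{2l-1}$. So the topological entropy of $\cS$ on $\cT$ is at least $\frac12\log q$. Since $q$ is arbitrary, it is infinite.

(b) Apply Lemma~\ref{lem:universal} with $a_n\equiv1$ and a normal sequence of signs $(s_i)$, and let $\beta\in\cL(J)$. Then $\beta$-a.e.\ $H$ obeys
\begin{equation}\label{eq:carrier}
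\sigma(H)\subset\E,\qquad a_n=1\ \text{ and }\ |b_n|\ge1\ \text{ for all }n\in\bbZ.
\end{equation}
Let $\eta$ be the law of the sequence $(\dots,\omega_0,-\omega_0,\omega_1,-\omega_1,\dots)$, where the $\omega_i$ are independent fair signs. The map
\[
H\mapsto\bigl(\max(-1,\min(1,b_n))\bigr)_{n\in\bbZ}
\]
is continuous and commutes with the shift. By normality, it sends $\beta$ to the average of $\eta$ and its shift. That measure has entropy $\frac12\log2$, so $\beta$ has positive entropy. The entropy of $\beta$ is the average of the entropies of its ergodic components \cite[Theorem~8.4]{Wal}. We may therefore replace $\beta$ by an ergodic measure of positive entropy for which \eqref{eq:carrier} still holds almost surely.

Now $L(\beta)=0=\log\Cap\E$, so Proposition~\ref{prop:maximal} gives $\gamma=G_\E$. By the Thouless formula \cite{CS}, $\gamma$ equals the Lyapunov exponent of the transfer matrices at every energy. By \eqref{eq:preimage} and (P4), $\Cap\E_k=1$, and so $G_{\E_k}(w)\le\log(|w|+2r_k)$. For $x\in\E$ we have $|Q_k(x)|\le2r_k$, and thus
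\[
0\le\gamma(x)=\lim_{y\downarrow0}2^{-k-1}G_{\E_k}(Q_k(x+iy))\le2^{-k-1}\log(4r_k).
\]
Letting $k\to\infty$ shows that $\gamma=0$ on $\E$.

Since $\gamma$ is nonnegative on $\bbC$ and positive off $\bbR$, the minimum principle shows that it is not harmonic near any point of $\E$. Hence $\E\subset\supp\nu$. The almost sure spectrum contains $\supp\nu$, and by \eqref{eq:carrier} it is contained in $\E$. So it equals $\E$.
\end{proof}

\end{document}
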